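\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\pol}[1]{\CC_{#1}[z]}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\OGn}{\mathrm{OG}(n,2n{+}1)}
\newcommand{\LGn}{\mathrm{LG}(n,2n)}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bfdef}[1]{{\bf \emph{#1}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title[A converse to Purbhoo's transversality theorem]
{Transversality for Schubert calculus in maximal isotropic
Grassmannians: a converse to Purbhoo's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Purbhoo proved that Schubert problems in $\OGn$ given by real osculating
flags are transverse. Sottile conjectured the same for $\LGn$.
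We disprove this for all large $n$, using only Schubert divisors.
We also show that the number of such divisors through one point can
exceed $\dim \LGn$ by a fixed proportion.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Purbhoo's theorem}
\label{sec:OG}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $\pol{k}$ for the space of complex polynomials of degree $\leq k$,
and fix $m \geq 2$. Each $a \in \CP^1$ determines an
\bfdef{osculating flag} $F_\bullet(a)$ in $\pol{m-1}$. For finite $a$,
the subspace $F_i(a)$ consists of the multiples of $(z-a)^{m-i}$, while
$F_i(\infty) = \pol{i-1}$. The expression
$$\langle f,g \rangle
 := \sum_{k=0}^{m-1} (-1)^k f^{(k)}(z)\,g^{(m-1-k)}(z)$$
is independent of $z$. It defines a non-degenerate bilinear form,
for which $F_i(a)^\perp = F_{m-i}(a)$.

Let $Y$ be the variety of isotropic subspaces of the maximal dimension
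$n = \lfloor m/2 \rfloor$. If $m$ is odd, the form is symmetric and $Y$
is the orthogonal Grassmannian $\OGn$. If $m$ is even, the form is
alternating and $Y$ is the Lagrangian Grassmannian $\LGn$. In both cases
$Y$ has dimension
$$N := \tfrac{n(n+1)}{2}\,,$$
and its Schubert varieties $Y_\sigma(a)$ relative to $F_\bullet(a)$ are
indexed by the set $\Sigma$ of strict partitions with parts at most $n$.
The variety $Y_\sigma(a)$ has codimension $|\sigma|$.

\begin{theorem}[Purbhoo~{\cite[Theorems 3 and 5]{Pur-OG}}]
\label{thm:OG}
Suppose that $m$ is odd. Let $a_1, \dots, a_s \in \RP^1$ be distinct and
let $\sigma_1, \dots, \sigma_s \in \Sigma$. Then
\begin{equation}
\label{eq:int}
Y_{\sigma_1}(a_1) \cap \dots \cap Y_{\sigma_s}(a_s)
\end{equation}
is finite, transverse and real when $\sum |\sigma_i| = N$, and is empty
when $\sum |\sigma_i| > N$.
\end{theorem}

The proof reduces to the theorem of Mukhin, Tarasov and
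Varchenko~\cite{MTV1, MTV2} for ordinary Grassmannians. Our subject is
the hypothesis that $m$ is odd. It is needed for reality:
Sottile~\cite{Sot-U} showed that in $\LGn$, $n \geq 2$, Schubert divisors
at $N$ suitably spaced real points meet transversely, with no real point
in common. Transversality, however, was expected to survive.
Alongside the conjecture that became Theorem~\ref{thm:OG},
Sottile~\cite[Section 7]{Sot-F} stated a Lagrangian counterpart. It
predicts that \eqref{eq:int} is transverse whenever the $a_i$ are real
and $\sum|\sigma_i| = N$, with all or none of its points real.
Purbhoo~\cite{Pur-LG} later obtained an analogue of the
Mukhin-Tarasov-Varchenko theorem for $\LGn$ using different flags, and
noted that it is not equivalent to Sottile's
conjecture~\cite[Remark 3.10]{Pur-LG}.

In Section~\ref{sec:LG} we disprove the transversality assertion of this
conjecture for all large $n$ (Theorem~\ref{thm:main}). The proof depends
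on a statement about $2 \times 2$ determinants, which is established in
Section~\ref{sec:det}. Section~\ref{sec:more} records the resulting
converse to Theorem~\ref{thm:OG}, and discusses finiteness.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The theorem for $\LGn$}
\label{sec:LG}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section $m = 2n$. We identify $\sigma \in \Sigma$ with
its set of parts when writing $j \in \sigma$ or $\sigma \cup \tau$. The
notation $\tau \subset \sigma$ means containment of diagrams. Put
$$E(\sigma) := \{n-1+j \mid j \in \sigma\} \cup
  \{n-j \mid 1 \leq j \leq n,\ j \notin \sigma\}\,.$$
For $a \in \CC$, the \bfdef{Schubert cell} $Y^\circ_\sigma(a)$ is the set
of $y \in Y$ such that $E(\sigma)$ is the set of orders of vanishing at
$a$ of the non-zero elements of $y$. Its closure is $Y_\sigma(a)$. On
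this cell the Wronskian $\Wr(y;z)$ of a basis of $y$ vanishes at $a$ to
order exactly $\sum_{j \in \sigma}(2j-1)$. In particular, the
\bfdef{Schubert divisor} is
$$Y_{(1)}(a) = \{y \mid y \cap F_n(a) \neq 0\}
  = \{y \mid \Wr(y;a) = 0\}\,.$$

\begin{theorem}
\label{thm:main}
There is a constant $\beta > 0$ such that the following hold in
$Y = \LGn$ for all sufficiently large $n$.
\begin{enumerate}
\item[(i)] There are $s \geq (1+\beta)N$ distinct real numbers
$a_1, \dots, a_s$ such that
$Y_{(1)}(a_1) \cap \dots \cap Y_{(1)}(a_s)$ is non-empty.
\item[(ii)] There are $N$ distinct real numbers $a_1, \dots, a_N$ such
that $Y_{(1)}(a_1) \cap \dots \cap Y_{(1)}(a_N)$ is not transverse.
More precisely, it has a point at which all $N$ divisors are smooth and
share a non-zero tangent vector.
\end{enumerate}
\end{theorem}

Since $\deg \Wr(y;z) \leq n^2 < 2N$, part (i) is optimal apart from the
value of $\beta$.

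We will work with real roots that persist under perturbation. Consider a
holomorphic family of non-zero polynomials, given up to scalars and
parametrized by a complex manifold $S$. A simple root of one member
extends to a holomorphic function on a neighbourhood in $S$. We say that
$S$ \bfdef{carries $s$ real roots} if some member has distinct non-zero
simple real roots $a_1, \dots, a_s$ such that the map
$(\im a_1, \dots, \im a_s)$ to $\RR^s$ is a submersion at that point of
$S$. If a pullback of the family carries $s$ real roots, then so does
the family itself. For $S \subset Y$, the family will always be
$\Wr(y;z)$.

Given polynomials $p_1, \dots, p_k$ and a complex symmetric
$k \times k$ matrix $\Gamma$, let
\begin{equation}
\label{eq:gram}
W(z) := \det \Big( \Gamma_{ij} + \int_0^z p_i(t)p_j(t)\,dt
 \Big)_{i,j=1}^k\,.
\end{equation}
Determinants of this shape are familiar from the CKP hierarchy; see for
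instance~\cite{Lor}. The next proposition is proved in
Section~\ref{sec:det}.

\begin{proposition}
\label{prop:det}
There is a constant $\gamma > 0$ with the following property. For every
sufficiently large $n$ there are integers $0 \leq d_1 < d_2 < n$ such
that the family~\eqref{eq:gram}, with $k=2$, $\deg p_i = d_i$ and
$\Gamma$ arbitrary, carries at least $d_1+d_2+2+\gamma n$ real roots.
\end{proposition}

To apply it we need the opposite cell $\Omega_\sigma$. This is the set
of $y \in Y$ such that $E(\sigma)$ is the set of degrees of the non-zero
elements of $y$. It is a Schubert cell for $F_\bullet(\infty)$, of
dimension $|\sigma|$, and on it
$\deg \Wr(y;z) = \sum_{j \in \sigma}(2j-1)$. For $\tau \subset \sigma$,
the open Richardson variety
$$R_{\sigma/\tau} := \Omega_\sigma \cap Y^\circ_\tau(0)$$
is non-empty and smooth, of dimension $|\sigma|-|\tau|$; see~\cite{Ric}.

\begin{lemma}
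\label{lem:gram}
Let $p_1, \dots, p_k$ have distinct degrees $d_1, \dots, d_k < n$, and
let $\sigma$ have parts $d_i+1$. Then~\eqref{eq:gram} is, up to a
non-zero scalar, the Wronskian of a point $y \in \Omega_\sigma$ that
depends holomorphically on $(p_1, \dots, p_k, \Gamma)$.
\end{lemma}

\begin{proof}
For $f \in \pol{2n-1}$ and $p \in \pol{n-1}$, put
$$B_z(f,p) := \sum_{r=0}^{n-1} (-1)^r f^{(n-1-r)}(z)\,p^{(r)}(z)\,.$$
Then $\frac{d}{dz} B_z(f,p) = f^{(n)}p$, and
$$B_0(f,g^{(n)}) - B_0(g,f^{(n)}) = (-1)^{n-1}\langle f,g \rangle\,.$$
Let $y$ be the space of all $f$ for which there is $x \in \CC^k$ with
$$f^{(n)} = \sum_i x_ip_i\,, \qquad
  B_0(f,p_j) = \sum_i x_i\Gamma_{ij} \quad (j = 1, \dots, k)\,.$$
Since $B_0$ is a perfect pairing on $\pol{n-1}$, we have $\dim y = n$.
Since $\Gamma$ is symmetric, $y$ is isotropic. The degrees $\geq n$
occurring in $y$ are the numbers $n+d_i$, so $y \in \Omega_\sigma$.

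Extend $p_1, \dots, p_k$ to a basis $p_1, \dots, p_n$ of $\pol{n-1}$.
Choose a basis $f_1, \dots, f_n$ of $y$ with $f_i^{(n)} = p_i$ for
$i \leq k$ and $f_i^{(n)} = 0$ for $i > k$. Up to sign,
$\det (B_z(f_i,p_j))$ is the product of $\Wr(y;z)$ and the Wronskian of
$p_1, \dots, p_n$, and the latter is a non-zero constant. On the other
hand, the rows with $i > k$ are constant and vanish in the first $k$
columns, and the upper left $k \times k$ block is the matrix
in~\eqref{eq:gram}.
\end{proof}

\begin{lemma}
\label{lem:steps}
\begin{enumerate}
\item[(a)] If $\tau \subset \sigma$ differ by one box, then
$R_{\sigma/\tau}$ carries one real root.
\item[(b)] Let $n' < n$ be sufficiently large, and let
$\tau = (n, n-1, \dots, n'+1)$. There is a strict partition $\kappa$
with two parts, both at most $n'$, such that
$R_{(\tau \cup \kappa)/\tau}$ carries at least $|\kappa| + \gamma n'$
real roots.
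\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Wronskian of a point of $R_{\sigma/\tau}$ has one or two
non-zero roots, counted with multiplicity. They are simple, because $2$
is not a sum of distinct positive odd integers. The group $\CC^\times$
acts on $Y$ by $(t \cdot f)(z) = f(z/t)$. This action preserves
$R_{\sigma/\tau}$ and multiplies the roots by $t$, which proves (a).

(b) Apply Proposition~\ref{prop:det} with $n'$ in place of $n$, and let
$\kappa = (d_2+1, d_1+1)$. The family there is stable under translation
of $z$. After a real translation we may therefore assume that
$W(0) \neq 0$ for the relevant member. By Lemma~\ref{lem:gram}, the
variety $R_{\kappa/\emptyset}$ in $\mathrm{LG}(n',2n')$ carries at least
$|\kappa| + \gamma n'$ real roots.

Let $r = n-n'$, and let
$L = z^{-r}\prod_{e=2n-r}^{2n-1} (z\frac{d}{dz} - e)$. This is the monic
differential operator with kernel $F_r(0)$. If $i+i' = 2n-1$ and
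$i,i' \geq r$, then
$$Lz^i = (-1)^r \frac{i'!}{(i'-r)!}\,z^{i-r}\,, \qquad
  \langle z^i, z^{i'} \rangle = (-1)^i\, i!\,i'!\,.$$
So $L$ restricts to an isomorphism from the span of
$z^r, \dots, z^{2n-1-r}$ onto $\pol{2n'-1}$, which respects the bilinear
forms up to the sign $(-1)^r$. Using the inverse of this isomorphism,
define an embedding $\mathrm{LG}(n',2n') \to Y$ by
$$y' \mapsto y = L^{-1}(y') \oplus F_r(0)\,.$$
It takes $R_{\kappa/\emptyset}$ into $R_{(\tau\cup\kappa)/\tau}$.
Moreover $\Wr(y;z)$ is the product of $\Wr(y';z)$ and the Wronskian of
$\ker L$, which is a monomial. Thus the non-zero roots are unchanged.
\end{proof}

We combine these pieces by placing their roots at widely different
scales. The idea of separating scales in this way is taken
from~\cite{Sot-U}.

\begin{lemma}
\label{lem:glue}
If $Y^\circ_\sigma(0)$ carries $s$ real roots and $R_{\sigma/\tau}$
carries $s'$ real roots, then $Y^\circ_\tau(0)$ carries $s+s'$ real
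roots.
\end{lemma}

\begin{proof}
Let $x_\sigma$ be the span of the $z^e$, $e \in E(\sigma)$. Let $U$ be
the group of symplectic maps that send each $z^i$ to $z^i$ plus terms of
higher degree. The cells at $0$ are the $U$-orbits, and
$Y^\circ_\sigma(0) = Ux_\sigma$. For $v \in R_{\sigma/\tau}$ and
$u \in U$, both $t \cdot v$ and $u_t := t^{-1}ut$ extend holomorphically
to $t=0$, with values $x_\sigma$ and the identity respectively.

Let $a_1, \dots, a_s$ be the given roots at a point $u^*x_\sigma$, and
$b_1, \dots, b_{s'}$ the given roots at a point
$v^* \in R_{\sigma/\tau}$. Regard them as functions on neighbourhoods in
$Y$. For $(u,v)$ near $(u^*,v^*)$ and small real $t$, consider
$$(u,v) \mapsto \big( \im a_k(u(t \cdot v)),\ \im b_l(u_tv) \big)_{k,l}
  \in \RR^{s+s'}\,.$$
When $t=0$ this is a product of two submersions, and it vanishes at
$(u^*,v^*)$. Hence for small $t \neq 0$ it has a nearby zero at which it
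is a submersion. The point $u(t \cdot v) = t \cdot (u_tv)$ lies in
$Y^\circ_\tau(0)$, and the numbers $a_k$ and $tb_l$ are the required
roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau_{n'} = (n, n-1, \dots, n'+1)$. For each
$n' \in \{n-2, n-4, \dots\}$ with $n' \geq n/2$,
Lemma~\ref{lem:steps}(b) provides a partition $\kappa_{n'}$, and
$$\tau_{n'} \subset \tau_{n'} \cup \kappa_{n'} \subset \tau_{n'-2}\,.$$
Choose a chain in $\Sigma$ from $(2,1)$ to $(n, \dots, 1)$ that contains
all the steps $\tau_{n'} \subset \tau_{n'} \cup \kappa_{n'}$, and whose
other steps add single boxes. Apply Lemma~\ref{lem:glue} repeatedly,
starting with $s=0$ at the top of the chain. We find that
$Z := Y^\circ_{(2,1)}(0)$ carries at least
$$N - 3 + \lfloor n/4 \rfloor\, \gamma n/2$$
real roots. This proves (i), with $\beta = \gamma/5$.

For (ii), let $y \in Z$ be the point just obtained, and keep $N$ of its
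roots $a_1, \dots, a_N$. Near $y$, the level sets of the function $a_k$
are Schubert divisors. They are smooth there, since $da_k \neq 0$. If
$da_1, \dots, da_N$ are linearly dependent on $T_yY$, we are done.
Otherwise $a_1, \dots, a_N$ are local coordinates on $Y$. After
renumbering, we may assume that the vector field
$\xi = \partial/\partial a_N$ is not tangent to $Z$ at $y$.

Choose a Lagrangian subspace complementary to both $y$ and $F_n(0)$. It
identifies an open subset of $Y$ containing $y$ with the space of
symmetric $n \times n$ matrices, in such a way that $F_n(0)$ is the zero
matrix. The divisor $Y_{(1)}(0)$ becomes the set of singular matrices,
and the points of $Z$ have corank $2$. Taking a Schur complement, we get
local coordinates $(\zeta, S)$ centred at $y$, where
$\zeta \in \CC^{N-3}$ and $S$ is a symmetric $2 \times 2$ matrix, such
that
$$Y_{(1)}(0) = \{\det S = 0\}\,, \qquad Z = \{S = 0\}\,.$$
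Let $\Xi(\zeta,S)$ be the $S$-component of $\xi$, viewed as a quadratic
form on $\CC^2$. By our choice, $\Xi(0,0) \neq 0$. For
$u \in \CC^2 \setminus \{0\}$, the divisor $Y_{(1)}(0)$ is smooth at
$(\zeta, uu^T)$. It is tangent to $\xi$ there if and only if
$\Xi(\zeta,uu^T)$ vanishes on $u^\perp = (u_2,-u_1)$.

The map $(\im a_1, \dots, \im a_{N-1})$ is a submersion on $Z$. So there
is a continuous function $\zeta(u)$, defined for small $u$ and with
$\zeta(0) = 0$, such that $a_1, \dots, a_{N-1}$ are real at
$(\zeta(u), uu^T)$. Choose a complex affine line $x \mapsto u(x)$ in
$\CC^2 \setminus \{0\}$ along which $\Xi(0,0)(u^\perp)$ has an isolated
zero at $x=0$. For small $\epsilon > 0$, the continuous function
$$x \mapsto \Xi\big(\zeta(\epsilon u(x)),\,
  \epsilon^2u(x)u(x)^T\big)\big(u(x)^\perp\big)$$
has non-zero winding number on a fixed small circle about $0$, and
therefore vanishes somewhere inside it. At the corresponding point of
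$Y$, the numbers $a_1, \dots, a_{N-1}, 0$ are real and distinct. Their
$N$ Schubert divisors are smooth at this point, and $\xi$ is tangent to
all of them.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Determinants with many real roots}
\label{sec:det}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Proposition~\ref{prop:det}. The plan is as follows. We
choose $p_1$ so that, on a real interval, $\int p_1^2$ is close to the
difference of two points moving on the unit circle. One moves quickly,
and the other moves slowly in the opposite direction. Only the fast
motion affects the degree that $p_1$ must have, but both motions
contribute roots. These roots are only approximately real. Each root of
$p_2$ is then used to convert one approximately real root into two
exactly real ones.

The conversion is governed by the cubic polynomial
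$$G(s;c,w) := (s-w)(2x^2-2x+1) - 4(x-1)^2\,, \qquad x = s-c\,.$$

\begin{lemma}
\label{lem:cubic}
There exist $w, c_0 \in \CC$ such that $G(s;c_0,w)$ has two distinct
simple real roots, whose continuations $s_1(c), s_2(c)$ make
$c \mapsto (\im s_1(c), \im s_2(c))$ a local diffeomorphism at $c_0$.
\end{lemma}

\begin{proof}
With $X = 2x-1$ we have $4G = (X^2+1)\big(T(X) - 3 + 2(c-w)\big)$, where
$$T(X) = X + \frac{8X}{X^2+1}\,, \qquad
  T'(X) = \frac{(X^2-3)^2}{(X^2+1)^2}\,.$$
A direct calculation gives
$$\frac{T(X_1)-T(X_2)}{X_1-X_2}
 = \frac{(X_1X_2-3)^2 + (X_1-X_2)^2}{(X_1^2+1)(X_2^2+1)}\,.$$
For small $\eta > 0$, take $X_1, X_2$ near $\sqrt3$ with
$X_1 - X_2 = \eta$ and $X_1X_2 = 3+i\eta$. Then $T(X_1) = T(X_2)$, and
$$X_1 = \sqrt3 + \tfrac{\eta}{\sqrt3}\,e^{\pi i/6} + O(\eta^2)\,, \qquad
  X_2 = \sqrt3 + \tfrac{\eta}{\sqrt3}\,e^{5\pi i/6} + O(\eta^2)\,.$$
Put $c_0 = -(X_1+1)/2$, and define $w$ by $T(X_1) = 3-2(c_0-w)$. Then
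$s_1 = 0$ and $s_2 = -\eta/2$ are simple roots, with
$s_k'(c_0) = 1 - 1/T'(X_k)$. As $\eta \to 0$, the ratio
$s_1'(c_0)/s_2'(c_0)$ tends to $e^{4\pi i/3}$. So for small $\eta$ the
two derivatives are linearly independent over $\RR$.
\end{proof}

At the end of the proof we will also need to split two multiple roots.

\begin{lemma}
\label{lem:split}
The family $\kappa + \int_0^z v^2$, where $\kappa \in \CC$ and $v$ is
monic of degree $r$, carries $r+1$ real roots.
\end{lemma}

\begin{proof}
This family is an immersion of $\CC^{r+1}$ into the space of polynomials
of degree $2r+1$ with leading coefficient $1/(2r+1)$. For general
$\kappa$ all the roots are simple, so some $r+1$ of them are local
coordinates on $\CC^{r+1}$. The tuples $(v,\kappa,a_0, \dots, a_r)$ in
which the $a_i$ are distinct simple roots forming local coordinates thus
make up a non-empty variety, \'etale over the space of
$(a_0, \dots, a_r)$. Its image is Zariski open, and so contains a real
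point with non-zero coordinates.
\end{proof}

Fix $w$ and $c_0$ as in Lemma~\ref{lem:cubic}. Fix also a real smooth
function $\chi$ supported in $(\frac14,\frac12)$, with
$\int \chi^2 = \pi$. Let $K$ be a large integer, let $d$ be any integer
that is sufficiently large in terms of $K$, and put
$$M = K^2d\,, \qquad \delta = K^{-14}\,, \qquad
  I = [\delta, \tfrac34 - \delta]\,.$$
Below, $A$, $C$ and the constants in $O(\cdot)$ are absolute, though
they may change from line to line. The constants in $O_K(\cdot)$ may
depend on $K$. We write $o(1)$ for a quantity that becomes arbitrarily
small when $K$ is large and $d$ is large in terms of $K$. All estimates
are uniform in the index $j$ and the parameter $c$ introduced below.

Define
$$\phi(z) = \int_0^z \frac{\sqrt{3-4t}}{(1-t)\sqrt t}\,dt
  \quad (0 \leq z \leq \tfrac34)\,, \qquad
  \psi(z) = K^{-6}\int_z^1 \chi^2\,.$$
The substitution $t = \frac34\sin^2 x$ shows that $\phi(\frac34) = \pi$.
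On $I$ we have $\sqrt\delta \leq z\phi' \leq 3$. Let
$z_1 < \dots < z_\mu$ be the points of $I$ at which the increasing
function $d\cdot(\phi-\psi)$ is a multiple of $\pi$. Then
\begin{equation}
\label{eq:count}
\mu = d\,\big(1 + K^{-6} + O(K^{-7})\big)\,.
\end{equation}
Since $z(\phi-\psi)' \leq 4$, we have
$\log(z_{j+1}/z_j) \geq \pi/(4d)$. As $\mu \leq 2d$, it follows that
\begin{equation}
\label{eq:spacing}
|z_j - z_l| \geq \max(z_j,z_l)\,\frac{|j-l|}{Cd}\,.
\end{equation}

Let $b = \lfloor e^{-K}d \rfloor$, and call $j$ \bfdef{inner} if
$b < j \leq \mu-b$. Our parameter $c$ is a tuple of complex numbers
$c_j$, one for each inner $j$, with $|c_j - c_0| < 1$. For the remaining
$j \in \{1, \dots, \mu\}$ set $c_j = 0$. Define
$$h_j = z_j/M\,, \qquad r_j = z_j + h_jc_j\,, \qquad
  q(z) = \prod_{j=1}^\mu (z-r_j)\,, \qquad p_2 = z^Mq\,.$$

The polynomial $p_1$ will approximate the function $f = f_1+f_2+f_3$,
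where
$$f_1 = \chi_1\sqrt{2id\phi'}\,\exp\big(id\phi - iwz\phi'/K^2\big)\,,
 \qquad f_2 = K^{-3}\chi\sqrt{2id}\;e^{id\psi}\,.$$
Here $\chi_1$ is a smooth function with values in $[0,1]$, equal to $1$
near $I$ and supported in $(\frac\delta2, \frac34-\frac\delta2)$. The
function $f_3$ is real, smooth and supported in
$(\frac34-\frac\delta2, \frac34)$, with $\int f_3^2 = 1$. Both $\chi_1$
and $f_3$ are independent of $d$.

We have $f_2^2 = -(e^{2id\psi})'$. Integrating $f_1^2$ and $f_1f_2$ by
parts, we obtain for $0 \leq z \leq \frac34-\delta$
\begin{equation}
\label{eq:primitive}
\int_1^z f^2 = \chi_1^2\exp\Big(2id\phi - \frac{2iwz\phi'}{K^2}\Big)
 - e^{2id\psi} + O\big(K^{-3}|\chi(z)|\big) + O_K(d^{-1})\,.
\end{equation}
On the support of $\chi$, both $\phi'$ and $z\phi'$ are bounded below by
a positive absolute constant. So at $z = z_j$ we have
$$h_jf^2 = 2iK^{-2}z\phi'\,e^{2id\phi}\,(1+o(1))\,,$$
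and the error terms in~\eqref{eq:primitive} are $o(1)$ times this
quantity. Also $e^{2id\phi} = e^{2id\psi}$ at $z_j$. Therefore
\begin{equation}
\label{eq:nodes}
\int_1^{z_j} f^2 = h_jf(z_j)^2\,\big({-w} + o(1)\big)\,, \qquad
\Big|\int_1^0 f^2\Big| = 1 + o(1)\,.
\end{equation}

Put $D = \lceil d(1+K^{-7}) \rceil$ and
$D' = \lceil d(1+2K^{-7}) \rceil$.

\begin{lemma}
\label{lem:approx}
There are polynomials $u_0, u_1$ of degree at most $D'+1$, independent
of $c$, and a holomorphic function $\alpha(c)$, such that
$u = u_0 + \alpha u_1$ and $p_1 = (1-z)^du$ have the following
properties.
\begin{enumerate}
\item[(a)] $p_1 = f + O_K(d^{-6})$ uniformly on $[0,1]$.
\item[(b)] $\int_0^1 p_1p_2 = 0$, and $\int_0^1 (1-z)^du_1p_2 \neq 0$.
\item[(c)] $u(1) \neq 0$, and $\int_0^1 p_2^2 \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use standard facts about Jacobi polynomials~\cite{Sze}. Let
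$$J_k(z) = \sqrt{2k+2d+1}\;P_k^{(2d,0)}(2z-1)\,, \qquad
  e_k = (1-z)^dJ_k\,.$$
The $e_k$ form an orthonormal basis of $L^2(0,1)$, and
$$He_k = (k+d)(k+d+1)\,e_k\,, \qquad
  H = -\partial_z\, z(1-z)\,\partial_z + \frac{d^2}{1-z}\,.$$
Expansion in Legendre polynomials shows that a polynomial $P$ of degree
$r$ satisfies $\|P\|_\infty \leq (r+1)\|P\|_2$ on $[0,1]$. Consequently
\begin{equation}
\label{eq:nik}
\|e_k\|_\infty \leq k+d+1\,, \qquad
\|P\|_\infty \leq (r+1)^2\|P\|_1\,.
\end{equation}

First we truncate the expansion of $f$, using the usual quasimode
estimate. Each $f_i$ has the form $ae^{id\theta}$ with
$\theta \in \{\phi,\psi,0\}$. Up to a factor $\sqrt d$, the amplitude
$a$ is a smooth function of compact support in $(0,1)$ that does not
depend on $d$. On its support,
$$\mathcal E(z) := z(1-z)\,\theta'(z)^2 + \frac1{1-z} \leq 4\,.$$
By a partition of unity, write $a$ as a sum of $O(\sqrt d)$ functions
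$a_\nu$, each supported within $O(d^{-1/2})$ of a point $x_\nu$ in the
support of $a$, with $a_\nu^{(l)} = O_{K,l}(d^{(l+1)/2})$ for all $l$.
The conjugate of $d^{-2}H - \mathcal E(x_\nu)$ by $e^{id\theta}$ is
$$\mathcal E(z) - \mathcal E(x_\nu) + d^{-1}H_1 + d^{-2}H_2\,,$$
where $H_1, H_2$ have orders $1,2$ and do not depend on $d$. Each
application of this operator improves the bounds on all derivatives by a
factor $d^{-1/2}$. Hence, for every $r$,
$$\big\|(d^{-2}H - \mathcal E(x_\nu))^r (a_\nu e^{id\theta})\big\|_2
 = O_{K,r}(d^{(1-r)/2})\,.$$
For $k > D$, the eigenvalue of $d^{-2}H$ on $e_k$ exceeds $4$ by at
least $K^{-7}(k/d)^2$. Thus the coefficients of $f$ satisfy
$(f,e_k) = O_{K,r}\big(d^{1-r/2}(d/k)^{2r}\big)$ for $k > D$. Taking $r$
large and using~\eqref{eq:nik}, we see that
$g := \sum_{k \leq D}(f,e_k)J_k$ satisfies
\begin{equation}
\label{eq:trunc}
\|f - (1-z)^dg\|_\infty = O_K(d^{-10})\,.
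\end{equation}

Next we look near $z=1$. For $k \leq D'$ we have
$(k+d)(k+d+1) < 5d^2$. If $e_k$ vanished at some $x \in [\frac45,1)$,
then integrating $e_kHe_k$ by parts over $[x,1]$ would contradict this
inequality. So all zeros of $J_k$ are less than $\frac45$. Also
$J_k(1) = \sqrt{2k+2d+1}\,\binom{k+2d}{k}$, whence
$J_{k+1}(1)/J_k(1) \geq \frac52$ for $k < D'$. Since the zeros of $J_k$
and $J_{k+1}$ interlace,
$$\frac{J_{k+1}(z)}{J_k(z)} \geq
  \frac{J_{k+1}(1)}{J_k(1)}\cdot\frac{z-4/5}{1-4/5} \geq 2
  \qquad (0.96 \leq z \leq 1,\ k < D')\,.$$
As $\|f\|_2 = O_K(\sqrt d)$, the ratio $g/J_{D'}$ is exponentially small
in $d$ on $[0.96,1]$. Put
$$u_0 = g + d^{-10}J_{D'}\,, \qquad u_1 = (1-z)J_{D'}\,.$$
Then $u(1) = u_0(1) \neq 0$, whatever the value of $\alpha$.

It remains to estimate the integrals. On $[0,0.96]$ we have
$|p_2| \leq 0.96^M$, while $e_{D'}$ and $(1-z)^dg$ are $O_K(d)$. On
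$[0.98,0.99]$ we have $|p_2| \geq 0.98^M5^{-\mu}$ and
$e_{D'} \geq 100^{-d}$. Since $M = K^2d$, the interval $[0,0.96]$
contributes an exponentially small proportion of $\int_0^1|p_2|^2$ and
of
$$S := \int_0^1 |e_{D'}p_2|\,.$$
Its contribution to $\int_0^1 |(1-z)^dg\,p_2|$ is likewise exponentially
small relative to $S$. On $[0.96,1]$ we have $e_{D'} \geq 0$ and
$\arg p_2 = O(\mu/M) = O(K^{-2})$. This gives $\int_0^1 p_2^2 \neq 0$.
By~\eqref{eq:nik}, the interval $[1-d^{-3},1]$ contributes only
$O_K(d^{-1})S$ to $S$. It follows that
$$\Big|\int_0^1 (1-z)^du_1p_2\Big| \geq \tfrac14 d^{-3}S\,, \qquad
  \Big|\int_0^1 (1-z)^du_0p_2\Big| \leq 2d^{-10}S\,.$$
So the equation in (b) has a unique solution $\alpha$, which is
holomorphic in $c$ and is $O(d^{-7})$. Now (a) follows
from~\eqref{eq:nik} and~\eqref{eq:trunc}.
\end{proof}

We take the member of the family~\eqref{eq:gram} given by
$W = W_{11}W_{22} - W_{12}^2$, where
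$$W_{11} = \int_1^z p_1^2\,, \qquad W_{12} = \int_0^z p_1p_2\,, \qquad
  W_{22} = \int_0^z p_2^2\,.$$

\begin{lemma}
\label{lem:local}
For each inner $j$ there is a non-zero number $\lambda_j(c)$ such that
$$W(z_j+h_js) = \lambda_j(c)\,e^{2s}\big(G(s;c_j,w) + o(1)\big)\,,$$
uniformly for $s$ in any fixed bounded subset of $\CC$.
\end{lemma}

\begin{proof}
Write
\begin{align*}
p_1(z_j+h_js) &= f(z_j)\,P(s)\,, \\
p_2(z_j+h_js) &= \omega\,(s-c_j)(1+s/M)^M\,Q(s)\,,
\end{align*}
where $\omega \neq 0$ does not depend on $s$, and
$$Q(s) = \prod_{l \neq j}(1+x_l)\,, \qquad
  x_l = \frac sM \cdot \frac{z_j}{z_j-r_l}\,.$$

We begin with $Q$. We claim that for every real $J \geq 0$,
\begin{equation}
\label{eq:pv}
\sum_{|l-j| > J} \frac{z_j}{z_j-r_l} = O(Kd)\,.
\end{equation}
By~\eqref{eq:spacing}, replacing each $r_l$ by $z_l$ changes the sum by
$O(d^2/M)$. Again by~\eqref{eq:spacing}, the terms with $|l-j| > b$ have
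total absolute value $O(d\log(2d/b)) = O(Kd)$. The other terms come in
pairs $l = j \pm k$ with $k \leq b$, because $j$ is inner. The inverse
of the function $\phi-\psi$ on $I$ has second derivative $O(K^A)$, so
$$z_{j+k} + z_{j-k} - 2z_j = O(K^Ak^2/d^2)\,.$$
Together with~\eqref{eq:spacing} and $z_j \geq \delta$, this shows that
each pair contributes $O(K^A)$. Since $bK^A = O(d)$, we
obtain~\eqref{eq:pv}.

We have $|x_l| \leq \nu/|l-j|$, where $\nu = C|s|/K^2$. By~\eqref{eq:pv},
$$\sum_{|l-j| > 2\nu}\log(1+x_l) = O(|s|/K) + O(\nu)\,,$$
while
$$\sum_{0 < |l-j| \leq 2\nu} \log(1+|x_l|)
 \leq 2\int_0^{2\nu}\log(1+\nu/x)\,dx = O(\nu)\,.$$
The second sum is empty if $s$ is bounded and $K$ is large. Thus
$|Q(s)| \leq e^{C|s|/K}$ for all $s \in \CC$, and $Q = 1+o(1)$ on
bounded sets.

Now consider $P$. For real $s$ with $|s| \leq K$, the phase of $f_1$
changes by $O(1/K)$ between $z_j$ and $z_j+h_js$. Its amplitude changes
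by a factor $1+O_K(1/d)$. In this range $f_2/f_1 = O(K^{-3})$ and
$f_3 = 0$. By Lemma~\ref{lem:approx}(a), $P = 1+o(1)$ on $[-K,K]$.

We also have $|f(z_j)| \geq K^{-A}\sqrt d$, and $|p_1| \leq K^A\sqrt d$
on $[0,1]$. So $|P| \leq K^A$ on $[-M,0]$. Recall Bernstein's inequality
$$\big|p_1\big(\tfrac{1-\cos\vartheta}{2}\big)\big|
  \leq e^{|\im\vartheta|\deg p_1}\max_{[0,1]}|p_1|\,.$$
The points $z_j+h_js$ with $|s| \leq K^2$ lie within $z_j/d$ of $z_j$,
and so have $\im\vartheta = O(1/d)$. Since $\deg p_1 \leq 3d$, we get
$|P| \leq K^A$ on the complex disc $|s| \leq K^2$. By Cauchy's
estimates, the terms of degree greater than $A$ in $P$ sum to $o(1)$ on
bounded sets. The remaining terms form a polynomial of bounded degree
that is $1+o(1)$ on $[-1,1]$. Hence $P = 1+o(1)$ on bounded subsets of
$\CC$.

On $[-M,0]$ we have $(1+s/M)^M \leq e^s$. So the bounds above show that
the range $[-M,-K]$ contributes $o(1)$ to the rescaled integrals
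defining $W_{12}$ and $W_{22}$, and dominated convergence applies to the
rest. For $W_{11}$ we use~\eqref{eq:nodes} and
Lemma~\ref{lem:approx}(a). With $x = s-c_j$, the values at $z_j+h_js$ are
\begin{align*}
W_{11} &= h_jf(z_j)^2\,\big(s-w+o(1)\big)\,, \\
W_{12} &= h_jf(z_j)\,\omega\,\big(e^s(x-1)+o(1)\big)\,, \\
W_{22} &= h_j\,\omega^2\,\big(\tfrac14e^{2s}(2x^2-2x+1)+o(1)\big)\,.
\end{align*}
The lemma follows, with $\lambda_j = \frac14h_j^2f(z_j)^2\omega^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $\mathcal L : \CC \to \RR^2$ be the differential at $c_0$ of
$(\im s_1, \im s_2)$. Fix $\rho \in (0,\frac12)$ so small that, on the
disc $|x-c_0| \leq 2\rho$, the roots $s_1(x), s_2(x)$ remain distinct
and simple, and the map
$$x \mapsto x - \mathcal L^{-1}\big(\im s_1(x), \im s_2(x)\big)$$
has derivative of norm at most $\frac14$.

Let $c$ range over the polydisc of radius $2\rho$ about
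$(c_0, \dots, c_0)$. By Lemma~\ref{lem:local} and Rouch\'e's theorem,
for each inner $j$ the polynomial $W$ has simple roots
$$z_j + h_js_{j,k}(c)\,, \qquad s_{j,k}(c) = s_k(c_j) + o(1)
 \qquad (k=1,2)\,.$$
They are holomorphic in $c$, and by~\eqref{eq:spacing} they are all
distinct. Apply Cauchy's estimate along complex lines. It shows that, on
the polydisc of radius $\rho$, the error terms have derivatives of
operator norm $o(1)$ with respect to the maximum norm. Hence
$$c \mapsto \Big(c_j - \mathcal L^{-1}
  \big(\im s_{j,1}(c), \im s_{j,2}(c)\big)\Big)_{j \text{ inner}}$$
has derivative of norm at most $\frac12$ on this closed polydisc, and
moves its centre by $o(1)$. It therefore has a fixed point $c^*$. At
$c^*$ all $2(\mu-2b)$ roots are real, and their imaginary parts define a
local diffeomorphism. We now fix $K$ large enough for all the estimates
of this section. The integer $d$ may still be any sufficiently large
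one.

Next we split the roots at $0$ and $1$. Let $v_1, v_2$ be monic of
degrees $d, M$, let $\kappa_1, \kappa_2 \in \CC$, and let $\epsilon$ be
small. Replace $p_1$ and $p_2$ by
$$\tilde p_1 = (-\epsilon)^d\,v_1\big(\tfrac{z-1}\epsilon\big)\,
  \tilde u\,, \qquad
  \tilde p_2 = \epsilon^M\,v_2\big(\tfrac z\epsilon\big)\,q\,,$$
where $\tilde u = u_0 + \tilde\alpha u_1$ is determined by
$\int_0^1 \tilde p_1\tilde p_2 = 0$. By Lemma~\ref{lem:approx}(b), these
polynomials are holomorphic in all the parameters, and they reduce to
$p_1, p_2$ at $\epsilon = 0$. Let $\widetilde W$ be the symmetric
determinant with entries
\begin{gather*}
\widetilde W_{11} = \epsilon^{2d+1}\tilde u(1)^2\kappa_1
   + \int_1^z \tilde p_1^{\,2}\,, \qquad
\widetilde W_{22} = \epsilon^{2M+1}q(0)^2\kappa_2
   + \int_0^z \tilde p_2^{\,2}\,, \\
\widetilde W_{12} = \int_0^z \tilde p_1\tilde p_2
   = \int_1^z \tilde p_1\tilde p_2\,.
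\end{gather*}
The entry $\widetilde W_{12}$ is divisible by $\epsilon^{d+1}$ at
$z = 1+\epsilon s$, and by $\epsilon^{M+1}$ at $z = \epsilon s$. So
$\epsilon^{-2d-1}\widetilde W(1+\epsilon s)$ and
$\epsilon^{-2M-1}\widetilde W(\epsilon s)$ extend holomorphically to
$\epsilon = 0$, with values
$$W_{22}(1)\,u(1)^2\Big(\kappa_1 + \int_0^s v_1^2\Big)
 \qquad\text{and}\qquad
 W_{11}(0)\,q(0)^2\Big(\kappa_2 + \int_0^s v_2^2\Big)\,.$$
The constant factors are non-zero, by Lemma~\ref{lem:approx}
and~\eqref{eq:nodes}. Choose $(v_1,\kappa_1)$ and $(v_2,\kappa_2)$ as in
Lemma~\ref{lem:split}. This gives $d+1$ and $M+1$ real roots in the
variable $s$.

Consider the imaginary parts of these roots and of the previous
$2(\mu-2b)$ roots, as a function of $(c,v_1,\kappa_1,v_2,\kappa_2)$. At
$\epsilon = 0$ it is a product of three submersions, and it vanishes at
the chosen point. So for small real $\epsilon \neq 0$ it has a nearby
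zero at which it is a submersion. The same remains true after we add a
sufficiently small non-zero multiple of $z^{d_1}$ to $\tilde p_1$,
keeping $\Gamma$ fixed, where
$$d_1 = d+D'+2\,, \qquad d_2 = M+\mu\,.$$
The two polynomials then have degrees exactly $d_1 < d_2$.

We have shown that the family~\eqref{eq:gram} with these degrees carries
$2(\mu-2b)+d+M+2$ real roots. By~\eqref{eq:count}, this exceeds
$d_1+d_2+2$ by
$$\mu - 4b - D' - 2 = d\,\big(K^{-6} + O(K^{-7})\big)
  \geq \tfrac12K^{-6}d\,.$$
Given a large $n$, take $d = \lfloor n/(K^2+3) \rfloor$. Then $d_2 < n$,
and the proposition holds with $\gamma = K^{-8}/4$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences}
\label{sec:more}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorems~\ref{thm:OG} and~\ref{thm:main} together decide the question of
transversality for all but finitely many $m$.

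\begin{corollary}
Let $m$ be sufficiently large, and let $Y$ be the variety of maximal
isotropic subspaces of $\pol{m-1}$. The following are equivalent, where
the $a_i$ range over distinct points of $\RP^1$.
\begin{enumerate}
\item[(a)] The integer $m$ is odd.
\item[(b)] Every intersection~\eqref{eq:int} with $\sum|\sigma_i| = N$
is transverse.
\item[(c)] Every intersection of $N$ Schubert divisors $Y_{(1)}(a_i)$ is
transverse.
\item[(d)] Every intersection~\eqref{eq:int} with $\sum|\sigma_i| > N$
is empty.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:OG}, (a) implies the other three statements. If $m$
is even, Theorem~\ref{thm:main}(ii) refutes (b) and (c), and
Theorem~\ref{thm:main}(i) refutes (d).
\end{proof}

Theorem~\ref{thm:OG} also asserts finiteness. In $\OGn$ this holds for
arbitrary distinct complex points, because the Wronski map is
finite~\cite{EH}. That statement, too, has no Lagrangian analogue.

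\begin{proposition}
For $n \geq 8$ there is an infinite intersection~\eqref{eq:int} in
$\LGn$ with $\sum|\sigma_i| = N$ and distinct $a_i \in \CP^1$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:gram} to $(p_1,p_2,p_3) = (z,z^4,z^7)$. As $\Gamma$
varies we get a six-dimensional family of points of $\Omega_{(8,5,2)}$,
whose Wronskians have the form $w_\Gamma(z^3)$. Since the Wronski map is
finite, some $w_\Gamma$ has at least five distinct non-zero roots. Let
$a_1, \dots, a_{15}$ be the cube roots of five of them. The divisors
$Y_{(1)}(a_i)$ impose only five equations on $\Gamma$, and these have a
solution, so they have infinitely many. Finally, the closure of
$\Omega_{(8,5,2)}$ is a Schubert variety for $F_\bullet(\infty)$ of
codimension $N-15$.
\end{proof}

The sixteen points in this example do not lie on a circle in $\CP^1$. We
have not decided whether finiteness always holds in $\LGn$ when the
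$a_i$ are real. Our argument also does not identify the smallest $n$ for
which transversality fails, or the best constant $\beta$, and it does
not address the reality assertion of Sottile's conjecture.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
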